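\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[The Cauchy-Dirichlet problem for monotone equations]{The Cauchy-Dirichlet problem for monotone\\ parabolic equations: the exact range of solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

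\begin{abstract}
We consider the equation $u_t=\dv\A(Du)$, where $\A$ is continuous and monotone with $(p,q)$-growth. We find all values of $n,p,q,\beta$ for which every continuous datum on a $C^{1,\beta}$ cylinder is attained by a unique solution. The range is smaller than the one for gradient fields, which we also determine. On convex domains coercivity alone is enough, and for Orlicz growth Lipschitz domains and all lower indices larger than one are allowed.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks for which vector fields $\A$ the problem
\begin{equation}\label{CD}
\begin{cases}
u_t-\dv\A(Du)=0&\text{in }\Omega_T:=\Omega\times(0,T),\\
u=\psi&\text{on }\partial_p\Omega_T:=(\overline\Omega\times\{0\})\cup(\partial\Omega\times[0,T])
\end{cases}
\end{equation}
has a solution that is continuous up to the boundary. Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain and $0<T<\infty$. We call \eqref{CD} \emph{well posed} if it has exactly one solution $u\in C(\overline{\Omega_T})$, in the sense of Definition \ref{def.sol}, for every $\psi\in C(\partial_p\Omega_T)$. We call it \emph{H\"older well posed} if, in addition, $u$ is H\"older continuous in $\overline{\Omega_T}$ whenever $\psi$ is H\"older continuous.

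Baroni and Lindfors \cite[Theorem 1.1]{BL} proved H\"older well-posedness in $C^{1,\beta}$ domains for $C^1$ fields such that
\begin{equation}\label{BL1}
\la D\A(\xi)\zeta,\zeta\ra\ge\nu\frac{g(|\xi|)}{|\xi|}|\zeta|^2,\quad
|D\A(\xi)|\le L\frac{g(|\xi|)}{|\xi|},\quad
g_0-1\le\frac{sg'(s)}{g(s)}\le g_1-1,
\end{equation}
where $1<g_0\le g_1<\infty$, under the further restriction
\begin{equation}\label{BL2}
g(s)\ge c_\ell\,s^{\frac{n-2}{n+2}+\epsilon}\qquad\text{for }s\ge1.
\end{equation}
The interior theory for Orlicz growth has since been developed in \cite{DSS,OSS,An}. In particular, Antonini \cite{An} shows that bounded solutions have locally H\"older continuous gradient for every $g_0>1$. For the evolutionary $p$-Laplacian, boundary regularity is understood on much more general sets \cite{KL,AP}. In all these works a single function of $|\xi|$ controls $\A$ from above and from below.

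Without such a control, the results known to us mostly concern variational problems on convex domains. There, minimizers of convex superlinear integrals that are continuous up to the boundary were obtained by Bousquet, Mariconda and Treu \cite{BMT,MT,B1}. Nonconvex domains are treated in \cite{B2} for radial integrands. For gradient flows on convex domains with time-independent data, see \cite{BDMS,St}. On the negative side, unbalanced growth is known to produce unbounded solutions \cite{Gi,Ma}, and De Filippis \cite{DF} has recently constructed non-Lipschitz minimizers on smooth nonconvex domains.

\medskip

Our standing assumption is that $\A:\R^n\to\R^n$ is continuous, $\A(0)=0$, and
\begin{equation}\label{mono}
\la\A(\xi)-\A(\zeta),\xi-\zeta\ra\ge0\quad\text{for all }\xi,\zeta,\qquad
\lim_{|\xi|\to\infty}\frac{\la\A(\xi),\xi\ra}{|\xi|}=\infty .
\end{equation}
Thus $\A$ need not be differentiable, strictly monotone, or a gradient. For $1<p\le q\le\infty$ and $0<\nu\le1\le L$ we consider the growth condition
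\begin{equation}\label{pq}
\la\A(\xi),\xi\ra\ge\nu|\xi|^p,\qquad|\A(\xi)|\le L|\xi|^{q-1}\qquad\text{for }|\xi|\ge L,
\end{equation}
where $q=\infty$ means that no upper bound is imposed. By a $C^{1,0}$ domain we mean a Lipschitz domain. The following is our main result.

\begin{Theorem}\label{T1}
Let $n\ge2$, $0\le\beta\le1$ and $1<p\le q\le\infty$, with $p<\infty$. Problem \eqref{CD} is well posed for every bounded $C^{1,\beta}$ domain and every field satisfying \eqref{mono} and \eqref{pq} if and only if
\begin{equation}\label{range1}
q\le p+\beta\max\Big\{p-1,\frac1{1+\beta}\Big\}\qquad\text{or}\qquad(1+\beta)(p-1)\ge n-1 .
\end{equation}
If $q<\infty$ and one of these inequalities is strict, the problem is H\"older well posed. If both fail, then for every $T$ there are such a domain, such a field and a time-independent $\psi\in C^\infty(\R^n)$ for which \eqref{CD} has no solution.
\end{Theorem}

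A variational structure improves both alternatives in \eqref{range1}. Suppose that $\A=DF$, with $F$ convex and $F(0)=0$, and that
\begin{equation}\label{H}
\la DF(\xi),\xi\ra-F(\xi)\ge\nu|\xi|^p\qquad\text{for }|\xi|\ge L.
\end{equation}
Up to the values of $\nu$ and $L$, this follows from the usual ellipticity condition $D^2F(\xi)\ge\nu|\xi|^{p-2}I$ for large $|\xi|$.

\begin{Theorem}\label{T2}
Within the class of gradient fields satisfying \eqref{mono}, \eqref{pq} and \eqref{H}, all the assertions of Theorem \ref{T1} hold with \eqref{range1} replaced by
\begin{equation}\label{range2}
q\le(1+\beta)p\qquad\text{or}\qquad(1+\beta)p\ge n-1 .
\end{equation}
\end{Theorem}

For example, let $p=2$ and $\beta=1$. The problem is well posed for all monotone fields exactly when $q\le3$ or $n\le3$, and for all gradient fields exactly when $q\le4$ or $n\le5$.

In two situations no relation between the exponents is needed.

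\begin{Theorem}\label{T3}
Let $\A$ satisfy \eqref{mono}. Problem \eqref{CD} is well posed if either
\begin{itemize}
\item[(a)] $\Omega$ is convex, or
\item[(b)] $\Omega$ is Lipschitz and, for $|\xi|\ge L$,
\[
\la\A(\xi),\xi\ra\ge\nu g(|\xi|)|\xi|,\qquad|\A(\xi)|\le Lg(|\xi|),
\]
where $g>0$ and $g(s)s^{1-g_0}$ is nondecreasing for some $g_0>1$.
\end{itemize}
In both cases it is H\"older well posed if \eqref{pq} holds for some $1<p\le q<\infty$.
\end{Theorem}

Part (b) contains \cite[Theorem 1.1]{BL}. It dispenses with \eqref{BL2}, with the conditions on $D\A$ and with the differentiability of $\partial\Omega$. Note that the intrinsic distance used in \cite{BL} gives the same H\"older functions as the Euclidean one, up to the exponent.

\begin{Remark}
We do not know whether H\"older continuity persists in all the cases of equality in \eqref{range1} and \eqref{range2}, nor whether the second alternative in \eqref{range2} suffices without \eqref{H}. We make no claim about gradient bounds in this generality.
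\end{Remark}

\subsection{Novelties and technical tools}
The barrier of \cite{BL} is checked by differentiating $\A$ and comparing eigenvalues, which is impossible here. Instead, we maximize an approximate solution over time and over a paraboloid of spatial translations. If the boundary value is not attained, this produces a stationary subsolution $w$ that vanishes on one paraboloid and stays away from zero on the opposite one. The energy of the transition between them contradicts a Caccioppoli estimate, which we prove without any doubling condition. When $(1+\beta)(p-1)<1$ this is not sharp, and we compare fluxes instead. For gradient fields $w$ is also a subsolution for $\xi_nDF(\xi)-F(\xi)e_n$, a row of the energy-momentum tensor familiar from Rellich's identity. This field has $(p+1,q+1)$-growth, which explains the passage from \eqref{range1} to \eqref{range2}.

Several ingredients are classical: comparison with translates as in the Hilbert-Haar theory (see \cite{MT}), Minty's argument, De Giorgi's pigeonholing of levels, and the passage from pointwise to weak inequalities for semiconvex functions as in \cite{JJ}. The variational counterexample uses an anisotropic operator of the type in \cite{Gi,Ma}. The nonvariational ones use Rockafellar's monotone fields associated with saddle functions \cite{Ro}.

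\section{Preliminary material: notation, the boundary, solutions}

\subsection{Notation}
We write $x=(x',x_n)\in\R^{n-1}\times\R$, and $B_r$, $B_r'$ for balls of $\R^n$, $\R^{n-1}$, centered at the origin unless stated otherwise. The letter $c\ge1$ denotes a constant that may change between occurrences. We put
\[
m:=1+\beta,\qquad M_0:=1+\osc\psi,
\]
and $\omega_\psi$ is the Euclidean modulus of continuity of $\psi$. Our hypotheses are invariant under rotations and under the replacement of $(u,\A(\xi))$ by $(-u,-\A(-\xi))$, so one-sided estimates will suffice.

\subsection{The geometry of the boundary}\label{geo}
There are $R_\Omega\in(0,1]$ and $N\ge1$ such that, in suitable orthonormal coordinates centered at any $x_0\in\partial\Omega$,
\[
\Omega\cap B_{R_\Omega}\subset\{x_n>-\theta(|x'|/2)\},\qquad\theta(r):=\tfrac N4\min\{r,r^m\}.
\]
If $\Omega$ is convex we may take $\theta=0$ instead. In either case $\theta$ is nondecreasing with Lipschitz constant at most $N/2$. Set
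\[
K:=\{x_n\le-\theta(|x'|)\},\qquad d(x):=N|x'|+x_n,\qquad\Gamma:=\{\xi:|\xi'|\le N\xi_n\},
\]
and $\mathcal D_R:=\{d<4R\}$. The function $d$ is convex and subadditive, $Dd\in\Gamma$ almost everywhere, and $|\xi|\le2N\xi_n$ on $\Gamma$. Moreover,
\begin{equation}\label{KK}
(K+K)\cap\Omega\cap B_{R_\Omega}=\emptyset,\qquad|x|\le3d(x)\quad\text{for }x\notin K .
\end{equation}
The first property follows from $\theta(|x'+y'|/2)\le\theta(|x'|)+\theta(|y'|)$, and the second from $x_n\ge-N|x'|/2$.

\subsection{The concept of solution and comparison}
Write $e[u]:=\la\A(Du),Du\ra$. We say that $u$ has \emph{locally finite energy} if $Du$, $\A(Du)$ and $e[u]$ are locally integrable.

\begin{Definition}\label{def.sol}
A \emph{weak solution} is a continuous function $u$ of locally finite energy such that, in the sense of distributions,
\begin{equation}\label{weak}
u_t=\dv\A(Du),\qquad e[u]=\dv\big(u\A(Du)\big)-\tfrac12\partial_t(u^2).
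\end{equation}
A \emph{solution to \eqref{CD}} is a weak solution $u\in C(\overline{\Omega_T})$ with $u=\psi$ on $\partial_p\Omega_T$.
\end{Definition}

Let $f_\lambda$ denote the space-time mollification of $f$. If $u$ is continuous, $\sigma\in L^1_{\rm loc}$ and $u_t=\dv\sigma$, then, in the sense of distributions as $\lambda\to0$,
\begin{equation}\label{moll1}
\la\sigma_\lambda,Du_\lambda\ra=\dv(u_\lambda\sigma_\lambda)-\tfrac12\partial_t(u_\lambda^2)\longrightarrow\dv(u\sigma)-\tfrac12\partial_t(u^2).
\end{equation}
If $u$ and $v$ have locally finite energy, we may integrate the monotonicity inequality for $Du(z)$ and $Dv(z')$ against a mollifier in $z$ and one in $z'$. This gives
\begin{equation}\label{moll2}
\la\A(Du)_\lambda,Dv_\lambda\ra+\la\A(Dv)_\lambda,Du_\lambda\ra\le e[u]_\lambda+e[v]_\lambda .
\end{equation}

\begin{Remark}
Under \eqref{BL1}, locally finite energy means $Du\in L^G_{\rm loc}$, where $G'=g$. The mollifications of $Du$ and $\A(Du)$ then converge in complementary Orlicz spaces, so by \eqref{moll1} the second identity in \eqref{weak} follows from the first. Hence our notion of solution to \eqref{CD} agrees with that of \cite{BL}.
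\end{Remark}

\begin{Proposition}[Comparison principle]\label{comp}
Let $U\subset\R^n$ be bounded and open, and let $u,v\in C(\overline{U_T})$. Suppose that $u$ is a weak solution in $U_T$, and that $v$ is either a weak solution or a locally Lipschitz function with $v_t\le\dv\A(Dv)$. If $v\le u$ on $\partial_pU_T$, then $v\le u$ in $U_T$.
\end{Proposition}

\begin{proof}
Put $r_\lambda[u]:=e[u]_\lambda-\la\A(Du)_\lambda,Du_\lambda\ra$. This is nonnegative by \eqref{moll2} and tends to zero in distributions by \eqref{weak} and \eqref{moll1}. It therefore tends to zero in $L^1_{\rm loc}$. So does $r_\lambda[v]$, by bounded convergence in the Lipschitz case. By \eqref{moll2},
\[
\la\A(Dv)_\lambda-\A(Du)_\lambda,Dv_\lambda-Du_\lambda\ra\ge-r_\lambda[u]-r_\lambda[v].
\]
Fix $k>0$ and $t_2<T$. Choose $Q=U'\times(t_1,t_2)\Subset U_T$ so large that $v<u+k/2$ on $\partial_pQ$ and on $U_{t_2}\setminus Q$. For small $\lambda$ we can test the mollified equations in $Q$ with $(v_\lambda-u_\lambda-k)_+$, and we get
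\[
\frac12\int_{U'}(v_\lambda-u_\lambda-k)_+^2(\cdot,t_2)\,dx\le\int_Q\big(r_\lambda[u]+r_\lambda[v]\big)\,dx\,dt\to0 .
\]
Thus $v\le u+k$ at time $t_2$, and $k$, $t_2$ were arbitrary.
\end{proof}

This settles uniqueness in all three theorems.

\section{A priori estimates for stationary subsolutions}

In this section $\B:\Gamma\to\R^n$ is continuous and monotone, $\B(0)=0$, and $\iota\in\{0,1\}$. For $s>0$ set
\[
\underline b(s):=\min_{\xi\in\Gamma,\ \xi_n=s}\frac{\la\B(\xi),\xi\ra}{s},\qquad
\overline b(s):=\max_{\xi\in\Gamma,\ \xi_n\le s}|\B(\xi)|,\qquad a(s):=\la\B(se_n),e_n\ra .
\]
These functions are nonnegative and nondecreasing. Given $R,M>0$, we consider Lipschitz functions $w$ on $\mathcal D_R$ such that
\begin{equation}\label{adm}
0\le w\le M,\quad w=0\text{ on }K\cap\mathcal D_R,\quad Dw\in\Gamma,\quad-\dv\B(Dw)\le f:=\frac{(D_nw)^\iota}R,
\end{equation}
where $f=1/R$ if $\iota=0$. We abbreviate $B':=B'_{R/(2N)}$. Constants depend only on $n$ and $N$.

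\begin{Proposition}\label{energy}
Assume \eqref{adm}, and let $w(x',R/2)\ge\eps>0$ for $x'\in B'$. Let $\tau(x')$ be the length of the interval $\{x_n:0<w(x',x_n)<\eps\}$. Then
\[
\fint_{B'}\underline b\Big(\frac{\eps}{2\tau(x')}\Big)\,dx'\le c\,E,\qquad E:=\overline b\Big(\frac{2M}R\Big)+\Big(\frac MR\Big)^\iota .
\]
\end{Proposition}

\begin{proof}
Put $s:=M/R$, $e:=\la\B(Dw),Dw\ra\ge0$ and $P:=\{d<3R\}\setminus K\subset B_{9R}$. Monotonicity, applied to $Dw$ and $2sDd$, gives
\begin{equation}\label{young}
2s\la\B(Dw),Dd\ra\le e+e_0,\qquad e_0:=\overline b(2s)\big(|Dw|+4Ns\big).
\end{equation}
Since $|Dw|\le2ND_nw$, integration along vertical lines yields $\int_P|Dw|\le cMR^{n-1}$. Hence
\[
\int_Pe_0\,dx+M\int_Pf\,dx\le cMR^{n-1}E .
\]

We first test with $\varphi=(w-s(d-2R)_+)_+$, which vanishes outside $P$. By \eqref{young} we have $\la\B(Dw),D\varphi\ra\ge(e-e_0)/2$ on $\{\varphi>0\}$. Since $e=0$ almost everywhere on $\{w=0\}$, we obtain
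\[
\int_{\{d<2R\}}e\,dx\le cMR^{n-1}E .
\]
Next we test with $\min\{w,\eps\}\min\{1,(2-d/R)_+\}$ and use \eqref{young} again:
\begin{equation}\label{upper}
\int_{\{w<\eps,\ d<R\}}e\,dx\le\frac{\eps}{2M}\int_{P\cap\{d<2R\}}(e+e_0)\,dx+\eps\int_Pf\,dx\le c\,\eps R^{n-1}E .
\end{equation}

For $x'\in B'$, the interval defining $\tau(x')$ lies in $\{d<R\}$, and the integral of $D_nw$ over it is $\eps$. The points where $D_nw<\eps/(2\tau)$ contribute at most $\eps/2$. At the other points $e\ge\underline b(\eps/(2\tau))D_nw$. So the left-hand side of \eqref{upper} is at least $\frac\eps2\int_{B'}\underline b(\eps/(2\tau))\,dx'$.
\end{proof}

For fields of sublinear growth we have a second estimate.

\begin{Proposition}\label{flux}
Assume \eqref{adm} with $\iota=0$, and let $|\B(\xi)|\le\phi(|\xi|)$ with $\phi\ge1$ concave and nondecreasing. Let $0<r\le R/(2N)$, $0<\eps\le M$, $S\ge M/R$ and $h:=\eps/(8S)$. If $w(\cdot,-h)=0$ and $w(\cdot,h)\ge\eps$ on $B'_r$, then
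\[
a(2S)-a(S)\le\frac{cM\phi(S)}{rS}.
\]
\end{Proposition}

\begin{proof}
The cylinder $Q:=B_r'\times(-h,h+M/S)$ is compactly contained in $\mathcal D_R$, and its height is between $M/S$ and $2M/S$. Define
\[
\ell(x):=\frac\eps2+\min\{2S(x_n-h),S(x_n-h)\},\qquad\chi:=\min\Big\{1,\frac2\eps(w-\ell)_+\Big\}.
\]
Then $\chi=0$ on the top and the bottom of $Q$, and $\chi=1$ for $x_n=h$. With $\varphi:=(1-|x'|/r)_+$, integration over the two parts of $Q$ where $\ell$ is affine gives
\[
\int_Q\la\B(D\ell),D(\varphi\chi)\ra\,dx=\big(a(2S)-a(S)\big)\int_{B_r'}\varphi\,dx'.
\]
On the other hand, $\int_Q\la\B(Dw),D(\varphi\chi)\ra\le|Q|/R$ by \eqref{adm}, and $\la\B(D\ell)-\B(Dw),D\chi\ra\le0$ by monotonicity. Subtracting, we find
\[
a(2S)-a(S)\le\frac{cM}{rS}\fint_Q\big(1+|\B(D\ell)|+|\B(Dw)|\big)\,dx .
\]
Finally $\fint_Q|Dw|\le2N\fint_QD_nw\le2NS$, so Jensen's inequality bounds the last average by $c\,\phi(S)$.
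\end{proof}

\section{Approximation}

\subsection{The regularized problems}
We recall some facts on the Yosida approximation from \cite[Chapter II]{Br}. For $j\ge1$, the map $J_j:=(I+\A/j)^{-1}$ is defined on $\R^n$, is $1$-Lipschitz and fixes the origin. The field $\A\circ J_j=j(I-J_j)$ is monotone and Lipschitz, and it is a gradient if $\A$ is.

We mollify this field at scale $1/j$, subtract the resulting value at the origin and add $\xi/j$. We obtain smooth, globally Lipschitz, uniformly elliptic fields $\A_j$, which are gradients if $\A$ is. They satisfy $\A_j(0)=0$ and
\begin{equation}\label{Aj}
\A_j\to\A\ \text{ locally uniformly},\qquad|\A_j(\xi)|\le2\max_{|\zeta|\le|\xi|+1}|\A(\zeta)|+\frac{|\xi|}j .
\end{equation}
By the classical theory of uniformly parabolic equations \cite[Chapter V]{LSU}, problem \eqref{CD} for $\A_j$, with $\Omega$ Lipschitz and $\psi$ continuous, has a solution
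\[
u_j\in C(\overline{\Omega_T})\cap C^\infty(\Omega\times(0,T]),\qquad\min\psi\le u_j\le\max\psi .
\]

\begin{Lemma}\label{coer}
For every $s\ge1$ there is $C(s)$ such that, for all sufficiently large $j$,
\begin{equation}\label{coer1}
s|\xi|+s|\A_j(\xi)|\le\tfrac12\la\A_j(\xi),\xi\ra+C(s)\qquad\text{for all }\xi\in\R^n .
\end{equation}
If \eqref{pq} holds with $q<\infty$, then $C(s)$ grows at most polynomially.
\end{Lemma}

\begin{proof}
Let $A:=1+\max_{|\zeta|\le4s}|\A(\zeta)|$. Monotonicity, applied to $\xi$ and all $\zeta$ with $|\zeta|=4s$, gives for large $j$
\[
4s|\A_j(\xi)|\le\la\A_j(\xi),\xi\ra+A(|\xi|+4s).
\]
Choose $s^*$ such that $\la\A(\xi),\xi\ra>(A+4s)|\xi|$ for $|\xi|=s^*$. For large $j$ this inequality holds for $\A_j$ too, and it extends to $|\xi|\ge s^*$ by monotonicity along rays. Therefore
\[
(A+4s)|\xi|\le\la\A_j(\xi),\xi\ra+(A+4s)s^*.
\]
Adding the two displays proves both assertions.
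\end{proof}

In the proofs of Theorems \ref{T1} and \ref{T3} we take $\iota=0$, $\B=\A$ and $\B_j=\A_j$. For Theorem \ref{T2} we take $\iota=1$, write $\A_j=DF_j$ with $F_j(0)=0$, and set
\[
\B(\xi):=\xi_nDF(\xi)-F(\xi)e_n,\qquad\B_j(\xi):=\xi_nDF_j(\xi)-F_j(\xi)e_n .
\]
In both cases $\B_j\to\B$ locally uniformly, and
\begin{equation}\label{skew}
D\B_j(\xi)-\xi_n^\iota D\A_j(\xi)\quad\text{is skew-symmetric}.
\end{equation}
In particular $\B_j$ and $\B$ are monotone on $\Gamma$.

\subsection{From solutions to stationary subsolutions}\label{par.sub}
Fix $x_0\in\partial\Omega$ and use the coordinates of Paragraph \ref{geo}, so that $x_0=0$. For $0<16R<R_\Omega$ and $l\ge0$ define
\[
k(t):=\max_{0\le s\le T}\Big\{\psi(0,s)-\frac{|t-s|}R\Big\}+\omega_\psi(16R)+R+l .
\]
This function is $1/R$-Lipschitz and satisfies
\begin{equation}\label{k}
l\le k(t)-\psi(0,t)\le l+\eta(R),\qquad\eta(R):=\omega_\psi(M_0R)+\omega_\psi(16R)+R .
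\end{equation}
Also, $\psi(x,t)<k(t)$ at all points of $\partial_p\Omega_T$ with $|x|\le16R$. Hence
\[
Z_j:=\big\{(y,t)\in\overline{\Omega_T}:|y|\le16R,\ u_j(y,t)\ge k(t)\big\}
\]
is a compact subset of $\Omega\times(0,T]$. With $Y:=K\cap\{d\le R\}$, define for $x\in\mathcal D_R$
\[
w_j(x):=\max\big\{u_j(y,t)-k(t):(y,t)\in Z_j,\ y-x\in Y\big\},
\]
where the maximum over the empty set is $0$. Increasing $l$ by $l'$ replaces $w_j$ by $(w_j-l')_+$.

\begin{Lemma}\label{sub}
The function $w_j$ is Lipschitz, and it satisfies \eqref{adm} for the field $\B_j$ and every positive $M\ge\sup w_j$.
\end{Lemma}

\begin{proof}
By \eqref{KK}, $w_j=0$ on $K$. If $v_n\ge N|v'|$, then $Y-v\subset Y$, so $w_j$ is nondecreasing in the direction $v$. Thus $Dw_j\in\Gamma$ wherever it exists.

Suppose that $w_j(x)>0$, and let $(y,t)$ realize the maximum. Then $d(y)<5R$, so $|y|<15R$ by \eqref{KK}. Consequently
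\[
\varphi(\cdot):=u_j(\cdot+y-x,t)-k(t)
\]
touches $w_j$ from below at $x$, in a ball whose radius does not depend on $x$. The $C^2$ norm of $\varphi$ in that ball is also bounded independently of $x$, since $Z_j$ is compact. Moreover $t>0$ maximizes $u_j(y,\cdot)-k$, whence
\[
\tr\big(D\A_j(D\varphi)D^2\varphi\big)(x)=\partial_tu_j(y,t)\ge-1/R .
\]
If $w_j(x)=0$, then $\varphi=0$ has the same properties. It follows that $w_j$ is Lipschitz and semiconvex, with constants that may depend on $j$. By Alexandrov's theorem,
\[
\tr\big(D\A_j(Dw_j)D^2w_j\big)\ge-1/R\qquad\text{almost everywhere}.
\]

Let $w$ be a mollification of $w_j$. By \eqref{skew},
\[
\dv\B_j(Dw)=(D_nw)^\iota\tr\big(D\A_j(Dw)D^2w\big).
\]
The right-hand side is bounded below uniformly in the mollification parameter, and it converges almost everywhere to the same expression for $w_j$. Fatou's lemma now gives the last inequality in \eqref{adm}.
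\end{proof}

\section{Continuity at the boundary}

We keep $x_0=0$ and study the nondecreasing function
\[
\omega(r):=\limsup_{j\to\infty}\ \max\big\{u_j(x,t)-\psi(0,t):(x,t)\in\overline{\Omega_T},\ |x|\le r\big\}\in[0,M_0).
\]
By \emph{the H\"older case} we mean that $\psi$ is H\"older continuous and that the theorem under consideration asserts H\"older well-posedness.

\begin{Proposition}\label{bdry}
Under the sufficient conditions of Theorems \ref{T1}--\ref{T3} we have $\omega(0+)=0$. In the H\"older case $\omega(r)\le cr^{\vartheta}$, with $c$ and $\vartheta>0$ independent of $x_0$.
\end{Proposition}

The proof occupies the rest of this section.

\subsection{Two inequalities}
We call $(R,\delta,M,\eps)$ a \emph{jump} if $16R<R_\Omega$, $0<\delta\le R/(8N)$, $\eps>0$, and for some $l\ge0$
\[
\omega(16R)<l+M,\qquad\omega(\delta)>l+\eta(R)+\eps .
\]
Given a jump, \eqref{k} shows that for infinitely many $j$ we have $w_j\le M$, and $u_j(y,t)-k(t)\ge\eps$ at some point with $|y|\le\delta$. For these $j$,
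\begin{equation}\label{pinch}
w_j(x)\ge\eps\qquad\text{if }x\in\mathcal D_R,\quad x'\in B',\quad x_n\ge\theta(|x'|)+2N\delta,
\end{equation}
because $y-x\in Y$ for such $x$. In particular $w_j(\cdot,R/2)\ge\eps$ on $B'$. We apply Proposition \ref{energy}, where $\tau(x')\le2\theta(|x'|)+2N\delta$, and let $j\to\infty$. Only bounded sets of gradients enter the resulting inequality, so we obtain for the limit field $\B$
\begin{equation}\label{I0}
\fint_{B'}\underline b\Big(\frac{\eps}{4\theta(|x'|)+4N\delta}\Big)\,dx'\le c\Big[\overline b\Big(\frac{2M}R\Big)+\Big(\frac MR\Big)^\iota\Big].
\end{equation}

Put $\alpha:=p-1+\iota$ and $\gamma:=q-1+\iota$. By \eqref{pq}, or by \eqref{H} if $\iota=1$, we have $\underline b(s)\ge\nu s^\alpha-c$. If $q<\infty$, then also $\overline b(s)\le c(1+s)^\gamma$, and every jump satisfies
\begin{equation}\label{I1}
\fint_{B'}\Big(\frac{\eps}{|x'|^m+\delta}\Big)^\alpha dx'\le c\Big(1+\frac MR\Big)^\gamma .
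\end{equation}

The second inequality concerns the range
\begin{equation}\label{third}
\iota=0,\qquad m>1,\qquad m(p-1)<1,\qquad q\le p+\beta/m .
\end{equation}
Here $q<2$ and $\kappa:=q-2+1/m\le p-1$. After increasing $q$ we may assume that $\kappa>0$, keeping $\kappa<p-1$ if this was the case. Given a jump, let
\[
S_0:=\max\Big\{L,\frac MR,\eps\Big(\frac{2N}R\Big)^m\Big\},\qquad S_1:=\frac{\eps}{24N\delta}.
\]
For $S_0\le S\le S_1$ define $r$ by $3Nr^m=h:=\eps/(8S)$. Then $r\le R/(2N)$ and $h\ge\theta(r)+2N\delta$. By \eqref{pinch} and \eqref{Aj}, Proposition \ref{flux} applies to $w_j$ with $\phi(s)=c(1+s)^{q-1}+s/j$. Letting $j\to\infty$ gives
\[
a(2S)-a(S)\le cM\eps^{-1/m}S^\kappa .
\]
We sum over the values $S=2^{-i}S_1\ge S_0$, $i\ge1$, and use \eqref{pq}:
\begin{equation}\label{I2}
S_1^{p-1}\le cS_0^{q-1}+cM\eps^{-1/m}S_1^\kappa .
\end{equation}
This also holds, trivially, when $S_1<2S_0$. The constants in \eqref{I0}, \eqref{I1} and \eqref{I2} depend neither on the jump nor on $x_0$.

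\subsection{A reduction of the oscillation for isotropic growth}
We first treat Theorem \ref{T3}(b). Let $I\ge32N$ be an integer and $M:=\omega(16R)+2^ILR$. Suppose that
\[
\big(R,\,R/(8N),\,M,\,(1-2^{-I})M\big)
\]
is a jump with $l=0$. For $0\le i<I$ set $M_i:=2^{-i}M$. Proposition \ref{energy} applies to $(w_j-M+M_i)_+$, with $M_i$ and $M_i/2$ in place of $M$ and $\eps$. The corresponding intervals are disjoint, so their lengths satisfy $\sum_i\tau_i\le R$. Hence there is an $i$ such that $\tau_i\le2R/I$ on at least half of $B'$. The same $i$ occurs for infinitely many $j$. With $s:=M_i/R\ge L$ we obtain
\[
\nu g(Is/8)\le\underline b(Is/8)\le c\big(\overline b(2s)+1\big)\le c\,g(4Ns).
\]
This implies $(I/(32N))^{g_0-1}\le c$, which is false once $I$ is fixed large enough. Therefore
\[
\omega\big(R/(8N)\big)\le(1-2^{-I})\,\omega(16R)+cR+\eta(R)\qquad\text{for }16R<R_\Omega .
\]
Letting $R\to0$ gives $\omega(0+)=0$. Iteration gives a power decay when $\eta$ has one.

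This includes the case $q=p$ of Theorems \ref{T1} and \ref{T2}. The remaining cases are:
\begin{itemize}
\item[(i)] $\Omega$ is convex;
\item[(ii)] $m\alpha\ge n-1$;
\item[(iii)] $m>1$ and $\gamma\le m\alpha$;
\item[(iv)] \eqref{third} holds.
\end{itemize}

\subsection{Attainment of the datum}
Suppose that $\omega_0:=\omega(0+)>0$, and let $0<\eps<\omega_0/2$. The choice $l=\omega_0-2\eps$ shows that $(R,\delta,3\eps,\eps)$ is a jump for all sufficiently small $R$ and \emph{all} $\delta\le R/(8N)$.

In cases (i) and (ii), fix $R$ and let $\delta\to0$ in \eqref{I0}. The right-hand side is fixed, while the left-hand side diverges. In case (i) this is because $\theta=0$ and $\underline b(s)\to\infty$. In case (ii) it is because $|x'|^{-m\alpha}$ is not integrable near the origin of $\R^{n-1}$. No upper growth condition has been used.

In case (iii), take $\delta=R^m$ in \eqref{I1}. This gives $\eps\le c(R+3\eps)^m$, and hence $\eps\le c\eps^m$ as $R\to0$. In case (iv), divide \eqref{I2} by $S_1^{p-1}$ and let $\delta\to0$ to get $1\le c\eps^{1-1/m}$. Since $m>1$, both conclusions are false for small $\eps$. Thus $\omega(0+)=0$ in every case.

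\subsection{Quantitative estimates}
In the H\"older case $\eta(R)$ is bounded by a positive power of $R$. It suffices to find $A_1>1$ and $A_2>0$ such that $(R,R^{A_1},M_0,R^{A_2})$ is not a jump for small $R$, uniformly in $x_0$. Indeed, taking $l=0$ we then have
\[
\omega(R^{A_1})\le\eta(R)+R^{A_2}.
\]

If $\gamma<m\alpha$, then \eqref{I1} fails for $A_1=m$ and $0<A_2<m-\gamma/\alpha$.

If $m\alpha>n-1$, we restrict the integral in \eqref{I1} to $|x'|<\delta^{1/m}$ and find
\[
\eps^\alpha\delta^{(n-1)/m-\alpha}\le cR^{n-1-\gamma}.
\]
This fails for $A_2=1$ and large $A_1$. The same argument covers convex domains, for which \eqref{I1} holds with every $m\ge1$.

If \eqref{third} holds with $\kappa<p-1$, then \eqref{I2} fails for $A_2=1$ and large $A_1$, because $S_0\le cR^{-m}$ and $S_1=R^{1-A_1}/(24N)$. Proposition \ref{bdry} is proved. \qed

\section{Conclusion of the existence proof}

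\subsection{Equicontinuity}
Let $\omega_{x_0}$ be defined like $\omega$, but with $|u_j(x,t)-\psi(x_0,t)|$. By symmetry, Proposition \ref{bdry} holds for $\omega_{x_0}$. Put
\[
\bar\omega(r):=\limsup_{j\to\infty}\ \max\big\{|u_j(x,t)-u_j(y,t)|:x,y\in\overline\Omega,\ |x-y|\le r,\ 0\le t\le T\big\}.
\]
Comparing $u_j$ with its translates, we see that the maximum is attained with $t=0$ or with one of $x,y$ on $\partial\Omega$. So if finitely many balls $B_{r_i}(x_i)$, $x_i\in\partial\Omega$, cover $\partial\Omega$, then
\[
\bar\omega(r)\le\omega_\psi(r)+2\max_i\omega_{x_i}(2r_i)\qquad\text{for }r\le\min_ir_i .
\]
Hence $\bar\omega(0+)=0$, with a power decay in the H\"older case.

Now fix $\eps\in(0,1)$ and $r\in(0,1)$ with $\bar\omega(r)<\eps$. Let $j$ be large, $y\in\overline\Omega$ and $0\le t_1<t_2\le T$. If $\dist(y,\partial\Omega)\le r$, then
\[
|u_j(y,t_2)-u_j(y,t_1)|\le2\eps+\omega_\psi(t_2-t_1).
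\]
Otherwise set $\varphi(x):=u_j(y,t_1)+\eps+M_0|x-y|/r$. The function $(u_j-\varphi)_+$ vanishes on the parabolic boundary of $B_r(y)\times(t_1,t_2)$. Testing with it and using \eqref{coer1}, we get
\[
\frac12\int_{B_r(y)}(u_j(\cdot,t_2)-\varphi)_+^2\,dx\le C(M_0/r)\,|B_r|\,(t_2-t_1).
\]
If $u_j(y,t_2)\ge u_j(y,t_1)+4\eps$, the integrand is at least $\eps^2$ on $B_{\eps r/M_0}(y)$. By symmetry we conclude that
\[
|u_j(y,t_2)-u_j(y,t_1)|<4\eps\qquad\text{if }\ t_2-t_1<\frac{\eps^{n+2}}{2M_0^n\,C(M_0/r)} .
\]

Each $u_j$ is uniformly continuous, so these estimates for large $j$ make the whole sequence equicontinuous. A subsequence converges uniformly to some $u\in C(\overline{\Omega_T})$ with $u=\psi$ on $\partial_p\Omega_T$. In the H\"older case $r$ can be taken comparable to a power of $\eps$, and $C(\cdot)$ grows polynomially. Hence $u$ is H\"older continuous.

\subsection{Passage to the limit}
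Let $\sigma_j:=\A_j(Du_j)$ and $e_j:=\la\sigma_j,Du_j\ra$. Given a compact set $\mathcal K\subset\Omega_T$, choose a smooth $\varphi$ with $\varphi<\min\psi$ on $\mathcal K$ and $\varphi=1+\max\psi$ outside a compact subset of $\Omega_T$. Testing with $(u_j-\varphi)_+$ gives
\[
\int_{\{u_j>\varphi\}}\la\sigma_j,Du_j-D\varphi\ra\,dx\,dt=-\int_{\Omega_T}\varphi_t\,(u_j-\varphi)_+\,dx\,dt\le c .
\]
By \eqref{coer1}, $e_j$ is bounded in $L^1(\mathcal K)$. Since $s$ in \eqref{coer1} is arbitrary, $Du_j$ and $\sigma_j$ are equi-integrable on $\mathcal K$. Along a subsequence, therefore, $Du_j\rightharpoonup Du$ and $\sigma_j\rightharpoonup\sigma$ in $L^1_{\rm loc}$. Then $u_t=\dv\sigma$, and $e_j$ converges in distributions to the nonnegative measure
\[
\mu:=\dv(u\sigma)-\tfrac12\partial_t(u^2).
\]

We apply \eqref{moll2} to $\A_j$, with both functions equal to $u_j$, and let $j\to\infty$. This shows that $\mu_\lambda-\la\sigma_\lambda,Du_\lambda\ra\ge0$. By \eqref{moll1} this difference tends to zero in distributions, hence in $L^1_{\rm loc}$. So the absolutely continuous part of $\mu$ has density $\la\sigma,Du\ra$.

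Next we pass to the limit in $\la\sigma_j-\A_j(\zeta),Du_j-\zeta\ra\ge0$ and take absolutely continuous parts. Almost everywhere we find
\[
\la\sigma-\A(\zeta),Du-\zeta\ra\ge0
\]
for all rational $\zeta$, and thus for all $\zeta$. Letting $\zeta$ approach $Du$ from every direction yields $\sigma=\A(Du)$. In particular $u$ has locally finite energy. Finally, \eqref{moll1} and \eqref{moll2} with $v=u$ give $\mu\le e[u]$, so $\mu$ has no singular part. This is \eqref{weak}.

Theorem \ref{T3} and the positive parts of Theorems \ref{T1} and \ref{T2} are proved.

\section{Sharpness of the assumptions}

If \eqref{range1} or \eqref{range2} fails for $\beta=0$, it also fails for small $\beta>0$. We may therefore assume $1<m\le2$. We are also free to decrease $q$. In this section $z:=x_n$, subscripts of functions denote partial derivatives, and
\[
O:=\{z>-r^m\},\qquad\text{where }r:=|x'|\ \text{ or }\ r:=|x_1| .
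\]

\subsection{A criterion for nonexistence}

\begin{Lemma}\label{crit}
Let $c_0<c_1$ and $\Lambda:=(c_1-c_0)/T$. Suppose that there are $\rho>0$ and continuous functions $V^\lambda:\overline O\cap B_\rho\to[-\infty,c_1]$, $0<\lambda<1$, such that
\begin{itemize}
\item[(a)] $V^\lambda\le c_0$ on $\partial O\cap B_\rho$;
\item[(b)] on $\{V^\lambda>c_0\}$, the function $V^\lambda$ is locally Lipschitz and $\dv\A(DV^\lambda)\ge\Lambda$;
\item[(c)] $\liminf_{s\downarrow0}\sup_\lambda V^\lambda(se_1)>c_0$.
\end{itemize}
Then \eqref{CD} has no solution for some bounded $C^{1,\beta}$ domain and some $\psi\in C^\infty(\R^n)$.
\end{Lemma}

\begin{proof}
Take a $C^{1,\beta}$ domain $\Omega\subset O\cap B_{\rho/2}$ that coincides with $O$ in a smaller ball $B_{\rho'}$. Take a smooth $\psi$ with $c_0\le\psi\le c_1$, $\psi(0)=c_0$, and $\psi=c_1$ outside $B_{\rho'}$. A solution $u$ would satisfy $u\ge c_0$. Proposition \ref{comp}, applied in $U=\Omega\cap\{V^\lambda>c_0\}$, then gives
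\[
u(x,t)\ge V^\lambda(x)-\Lambda(T-t)\qquad\text{in }\Omega_T .
\]
By (c), $u(se_1,t)$ does not tend to $\psi(0)$ as $s\downarrow0$ when $t$ is close to $T$.
\end{proof}

\subsection{Vector fields from saddle functions}
Let $\Gamma_1:=\{\xi:\xi_n\ge\max\{1,|\xi'|\}\}$ and $[\xi']:=(1+|\xi'|^2)^{1/2}$.

\begin{Lemma}\label{ext}
Let $1<p\le q<\infty$. Let $\Phi\in C^1\cap W^{2,1}_{\rm loc}(\{\xi_n>0\})$ be convex in $\xi'$ and concave in $\xi_n$, with $|D\Phi(\xi)|\le c|\xi|^{q-1}$ for $\xi_n\ge[\xi']/4$. Then there is a field $\A$ satisfying \eqref{mono} and \eqref{pq} which, up to an additive constant, equals
\[
\big(D_{\xi'}\Phi,\ \xi_n^{p-1}-D_{\xi_n}\Phi\big)\qquad\text{on }\Gamma_1 .
\]
\end{Lemma}

\begin{proof}
The derivative of $\mathcal C:=(D_{\xi'}\Phi,-D_{\xi_n}\Phi)$ has nonnegative symmetric part, since the mixed derivatives cancel. Let $\chi\in[0,1]$ be a smooth function of $\xi_n/[\xi']$ that vanishes below $1/4$ and equals one above $1/3$. The symmetric part of $D(\chi\mathcal C)$ is at least $-c(1+|\xi|)^{q-2}I$ on $\Sigma:=\{\xi_n\le[\xi']/3\}$, and it is nonnegative elsewhere.

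Consider the convex function
\[
\Psi(\xi):=\int_{\{y_0^2+|y'|^2<1/4\}}\big(y_0+\la y',\xi'\ra-\xi_n\big)_+^q\,dy_0\,dy' .
\]
It vanishes near $\Gamma_1$, and $|D\Psi|\le c(1+|\xi|)^{q-1}$. The domain of integration contains a ball of radius $1/20$ on which $y_0+\la y',\xi'\ra\ge\frac25[\xi']$. For $\xi\in\Sigma$, the bracket is comparable to $1+|\xi|$ on this ball. The integral of $(y',-1)\otimes(y',-1)$ over the ball is uniformly positive definite, so $D^2\Psi\ge c^{-1}(1+|\xi|)^{q-2}I$ on $\Sigma$.

Hence $\chi\mathcal C+AD\Psi$ is monotone for a large constant $A$. Set
\[
\A(\xi):=\chi\mathcal C(\xi)+(A+1)\big(D\Psi(\xi)-D\Psi(0)\big)+|\xi_n|^{p-2}\xi_ne_n .
\]
Only coercivity remains to be checked. We have
\[
\la\A(\xi),\xi\ra\ge|\xi_n|^p+\la D\Psi(\xi)-D\Psi(0),\xi\ra .
\]
If $\xi_n\ge|\xi'|/3$, the first term suffices. Otherwise the segment $[0,\xi]$ lies in $\Sigma$, and the second term is at least $|\xi|^q/c$ for $|\xi|\ge1$.
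\end{proof}

\subsection{A singularity at a point}\label{ex1}
Here $r=|x'|$, and $\Delta'_\gamma$ is the $\gamma$-Laplacian in the variables $x'$.

\begin{Lemma}\label{point}
Let $\alpha>0$ and $\max\{1,m\alpha\}<\gamma<n-1$. There are $c_0<c_1=0$, $\rho>0$ and functions $v=V^\lambda$ that satisfy \textup{(a)} and \textup{(c)} of Lemma \ref{crit}, are locally Lipschitz away from the origin, and for $r>0$ are smooth with
\begin{equation}\label{strict}
Dv\in\Gamma_1,\qquad\Delta'_\gamma v-\alpha\,v_z^{\alpha-2}|v_{zz}|\ge\Lambda .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $k\in(m,\gamma/\alpha)$. For $b\in(0,1)$ put $a:=(m+k)b/2$ and $\kappa:=2kb$. Choose $b$ so small that $\kappa<1$ and
\begin{equation}\label{smallb}
(\gamma-1)(1+a)<n-2,\qquad k\alpha+\kappa|\alpha-1|<\gamma-\kappa(\gamma-1).
\end{equation}
With $W(s,z):=(z^2+s^{2k})^{1/2}$, $X:=W-z$ and $\varrho:=r+z$, define
\[
v(x):=-\int_\varrho^1s^{-a-1}\big(X(s,z)^b+\lambda\big)\,ds .
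\]
All constants below, and the smallness of $\rho$, are independent of $\lambda$. On $\overline O\cap B_\rho$ we have $|z|\le\varrho\le1/2$ and $\varrho\ge(1-\rho^{m-1})r$.

Clearly $v\le0$, and $v\to-\infty$ at the origin. For $z=0$ we have $X=s^k$, so $\sup_\lambda v\ge-1/(kb-a)$. Thus (c) holds with $c_0:=-1-1/(kb-a)$. On $\partial O$ we have $X\ge r^m\ge\varrho^m$, so $v\le-\varrho^{mb}(\varrho^{-a}-1)/a$. Since $mb<a$, (a) holds for small $\rho$.

Using $X_z=-X/W$, we compute
\[
v_r=P:=\varrho^{-a-1}\big(X(\varrho,z)^b+\lambda\big),\qquad v_z=P+J,\qquad J:=b\int_\varrho^1s^{-a-1}\frac{X^b}W\,ds .
\]
Let $\ell:=W(\varrho,z)\in[\varrho^k,2\varrho]$. For $\varrho\le s\le1$ the identity $X(W+z)=s^{2k}$ and direct differentiation give
\[
\frac{s^{2k}}3\le X\le3,\qquad0\le X_s\le\frac{2kX}s,\qquad W\ge\ell,\qquad\Big|\partial_z\frac{X^b}W\Big|\le\frac{2X^b}{\ell\,W}.
\]
Also $W\le2^k\ell$ for $\varrho\le s\le2\varrho$, which bounds $J$ from below. It follows that
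\[
P\ge\frac{\varrho^{\kappa-1}}c,\qquad\frac{\varrho^\kappa}c\le\ell\,v_z\le c\varrho^{-\kappa},\qquad|v_{zz}|\le\frac{c\,v_z}\ell .
\]
In particular $Dv\in\Gamma_1$ for small $\rho$, and
\[
v_z^{\alpha-2}|v_{zz}|\le c\,\varrho^{-k\alpha-\kappa|\alpha-1|}.
\]
On the other hand, $X_s\ge0$ gives $v_{rr}\ge-(1+a)P/\varrho$. By the first inequality in \eqref{smallb},
\[
\Delta'_\gamma v\ge\frac{P^{\gamma-1}}\varrho\Big((n-2)\frac\varrho r-(\gamma-1)(1+a)\Big)\ge c^{-1}\varrho^{-\gamma+\kappa(\gamma-1)} .
\]
The second inequality in \eqref{smallb} now yields \eqref{strict} for small $\rho$.
\end{proof}

The axis $\{r=0\}$ has codimension $n-1\ge2$, and $Dv$ is locally bounded away from the origin. So a pointwise inequality $\dv\A(Dv)\ge\Lambda$ for $r>0$ holds weakly across the positive axis.

Suppose that \eqref{range2} fails. We may assume $mp<q<n-1$. The integrand
\[
F(\xi)=\frac{|\xi'|^q}q+\frac{|\xi_n|^p}p
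\]
satisfies \eqref{pq} and \eqref{H}. Lemma \ref{point} with $(\alpha,\gamma)=(p,q)$ gives $\dv DF(Dv)\ge\Lambda$, and Lemma \ref{crit} completes the proof of Theorem \ref{T2}.

Suppose next that \eqref{range1} fails and $m(p-1)\ge1$. We may assume $m(p-1)<q-1<n-1$. Take $(\alpha,\gamma)=(p-1,q-1)$, and let $\A$ be given by Lemma \ref{ext} with $\Phi(\xi)=\xi_n|\xi'|^\gamma/\gamma$. Then
\[
\dv\A(Dv)=v_z\big(\Delta'_\gamma v+\alpha\,v_z^{\alpha-2}v_{zz}\big)\ge\Lambda,
\]
and Lemma \ref{crit} applies again.

\subsection{A singularity along an edge}
It remains to treat the case where \eqref{range1} fails and $m(p-1)<1$. After decreasing $q$, the number $\gamma:=q-1$ satisfies $p-1/m<\gamma<1$.

Let $\phi$ be smooth, positive, even and convex, with $\phi''>0$ on $(-3,3)$ and $\phi(s)=|s|$ elsewhere. Let $\A$ be given by Lemma \ref{ext} with $\Phi(\xi)=\phi(\xi_1)\xi_n^\gamma$. If $V\in C^{1,1}_{\rm loc}$ and $DV\in\Gamma_1$, then
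\begin{equation}\label{op}
\dv\A(DV)=\phi''(V_1)V_z^\gamma V_{11}+\big[\gamma(1-\gamma)\phi(V_1)V_z^{\gamma-2}+(p-1)V_z^{p-2}\big]V_{zz}.
\end{equation}

We now take $r=|x_1|$ and fix $a\in(0,m-1)$ with $mp+a<m\gamma+1$. For $x\in\overline O\cap B_\rho$ with $(r,z)\ne(0,0)$, define
\[
v(x):=\min_{r\le s\le s_0,\ s>0}E(s),\qquad E(s):=zs^{-m}+s^a-\lambda s^{-a}+\frac{r^2}{2s},\qquad V^\lambda:=V:=e^v .
\]
Here $s_0$, and then $\rho$, are small and independent of $\lambda$. We have $s^{m+1}E'(s)=G(s,r)-mz$, where
\[
G(s,r):=as^{m+a}+\lambda as^{m-a}-\tfrac12r^2s^{m-1}.
\]
For $r\le s\le s_0$ this function satisfies $G\ge\frac a2s^{m+a}$ and $G_s\ge as^{m+a-1}$. So the minimizer $s=s(x)$ is unique. It equals $r$ in the \emph{outer region} $\{mz\le G(r,r)\}$, and it solves $G(s,r)=mz$ in the complementary \emph{inner region}. It tends to zero with $(r,z)$, uniformly in $\lambda$.

In both regions $mz\le G(s,r)$, whence
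\[
v\le2s^a+s-(1-a/m)\lambda s^{-a}.
\]
Thus $V\le c_1:=2$, and $V$ extends continuously by zero to $\{r=z=0\}$. On $\partial O$ we have $v\le-1+r^a+r/2$, so $V\le c_0:=1/2$. For $z=0<r$ we have $\sup_\lambda V\ge1$. This gives (a) and (c) of Lemma \ref{crit}.

In the inner region $v_z=s^{-m}$ and $v_1=x_1/s$. Implicit differentiation gives $|s_1|\le cs^{1-a}$ and $0<s_z\le cs^{1-m-a}$. Therefore
\begin{equation}\label{inner}
|v_1|\le1,\qquad v_{11}\ge\frac1{2s},\qquad v_{zz}\ge-cs^{-2m-a}.
\end{equation}
In the outer region $v=zr^{-m}+r^a-\lambda r^{-a}+r/2$ and $v_r=1+E'(r)$. Using $z\ge-r^m$ and $1+a<m$, we get
\begin{equation}\label{outer}
1\le v_r\le r^{-m}=v_z,\qquad v_{zz}=0,\qquad rv_{rr}\ge ar^{a-1}-(m+1)v_r .
\end{equation}
The gradients agree on the interface, where $E'(r)=0$, so $v\in C^{1,1}_{\rm loc}$. On $\{V>1/2\}$ we have $DV\in\Gamma_1$, and we estimate \eqref{op} there.

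In the outer region, $\phi''(V_1)\ne0$ forces $v_r\le6$, and then $V_{11}\ge0$ by \eqref{outer}. Since $V_{zz}=Vr^{-2m}$, we obtain
\[
\dv\A(DV)\ge c^{-1}r^{-mp}.
\]
In the inner region $|V_1|\le2$, so \eqref{inner} and $\gamma<p$ give
\[
\dv\A(DV)\ge c^{-1}s^{-m\gamma-1}-cs^{-mp-a}.
\]
By the choice of $a$, both lower bounds exceed $\Lambda$ when $\rho$ is small. This is (b) of Lemma \ref{crit}, and the proof of Theorem \ref{T1} is complete. \qed

\end{document}
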